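\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}^{n}\setminus\{0\}}

\begin{document}
\title[Sharp Liouville theorems for Lane-Emden-Hardy equations]{Sharp Liouville type theorems for Lane-Emden-Hardy equations of critical and arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonnegative super-solutions of
\begin{equation*}
(-\Delta)^{\frac{\alpha}{2}}u(x)=\frac{u^{p}(x)}{|x|^{a}}\qquad\text{in }\ \mathbb{R}^{n}\setminus\{0\}.
\end{equation*}
For every dimension $n\geq2$, every real order $\alpha>0$, every $a\in\mathbb{R}$ and every $p>1$, we decide whether a nontrivial one exists. No regularity at the origin is assumed. In the critical order case $\alpha=n$, the answer depends only on $n$ and $\frac{|n-a|}{p-1}$, and for $a\leq n$ every super-solution which is $o(|x|^{-2})$ at the origin vanishes. This strengthens the Liouville theorems of Chen, Dai and Qin and of Ng\^o and Ye. We also find exactly the orders $\alpha>n$ for which the Liouville theorem holds for all $p>1$ among solutions bounded near the origin, when $a<\alpha$.
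\end{abstract}
\maketitle {\small {\bf Keywords:} Critical order; Lane-Emden-Hardy equations; Liouville theorem; Singular solutions; Higher order fractional Laplacians. \\

{\bf 2020 MSC} Primary: 35B53; Secondary: 35J30, 35J91, 35R11.}

\section{Introduction}

The subject of this paper is the critical order Lane-Emden-Hardy equation
\begin{equation}\label{PDE}
(-\Delta)^{\frac{n}{2}}u(x)=\frac{u^{p}(x)}{|x|^{a}},\qquad u(x)\geq0,\qquad x\in\Rp,
\end{equation}
where $n\geq2$ may be even or odd, $a\in\R$ and $1<p<+\infty$.

Equation \eqref{PDE} belongs to the family
\begin{equation}\label{GPDE}
(-\Delta)^{\frac{\alpha}{2}}u(x)=\frac{u^{p}(x)}{|x|^{a}},\qquad u(x)\geq0,\qquad x\in\Rp,
\end{equation}
whose order $\alpha>0$ is called sub-critical, critical or super-critical according as $\alpha<n$, $\alpha=n$ or $\alpha>n$. On test functions, $(-\Delta)^{\frac{\alpha}{2}}$ is the Fourier multiplier $|\xi|^{\alpha}$. A \emph{super-solution} of \eqref{GPDE} is a function $0\leq u\in L^{p}_{loc}(\Rp)$ such that
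\begin{equation}\label{weak}
\int_{\R^{n}}u\,(-\Delta)^{\frac{\alpha}{2}}\varphi\,dx\geq\int_{\R^{n}}\frac{u^{p}}{|x|^{a}}\varphi\,dx,\qquad\forall\ 0\leq\varphi\in C^{\infty}_{c}(\Rp).
\end{equation}
It is a \emph{solution} if equality always holds. If $\alpha$ is an even integer, nothing is required at the origin or at infinity. If $\alpha\notin2\mathbb{N}$, we add the usual condition
\begin{equation}\label{tail}
\int_{\R^{n}}\frac{u(x)}{1+|x|^{n+\alpha}}dx<+\infty,
\end{equation}
which gives a meaning to the left-hand side of \eqref{weak}. Functions which agree almost everywhere are identified. The scaling exponent of \eqref{GPDE} is
\begin{equation*}
\sigma:=\frac{\alpha-a}{p-1}.
\end{equation*}

For sub-critical orders and $a<\alpha$, solutions which are regular at the origin are well understood: they vanish if $1<p<\frac{n+\alpha-2a}{n-\alpha}$. For $a=0$ this goes back to Gidas and Spruck \cite{GS} when $\alpha=2$, to Lin \cite{Lin} when $\alpha=4$, and to Wei and Xu \cite{WX} for all even $\alpha$. For weights and fractional orders, see Dai and Qin \cite{DQ}, Ng\^o and Ye \cite{NY} and Yang \cite{Y}. Le \cite{Le} has recently treated smooth entire solutions of poly-harmonic systems with H\'enon weights.

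For the critical order, Chen, Dai and Qin \cite{CDQ0} proved that a solution $u\in C^{n}(\Rp)\cap C^{n-2}(\R^{n})$ (with $u\in C^{n}(\R^{n})$ if $a=0$) vanishes, provided that $n\geq4$ is even, $0\leq a<n$, and either $a\leq2+2p$ or $u=o(|x|^{2})$ at infinity. In \cite{CDQ} they included negative $a$, inequalities and super-critical even orders. Cao, Dai and Qin \cite{CaDQ} reached fractional orders $\alpha\geq n$ for classical entire solutions and $a\leq0$. Ng\^o and Ye \cite{NY} showed that, for even $\alpha$ and $\sigma\geq n-\alpha$, there is no nontrivial distributional solution in the whole of $\R^{n}$. From this they derived the critical order Liouville theorem for even $n$ and all $a<n$, with no growth condition and with continuity at the origin in place of $C^{n-2}$ regularity.

These critical order theorems rely on regularity at the origin, or on the validity of the equation across it. Less is known in the punctured space. The case $\alpha=2$ is settled (see \cite[Section 4]{NY} and the references there). Mitidieri and Pohozaev \cite[Theorem 9.1]{MP} excluded super-solutions when $a=\alpha$ is an even integer. For $\alpha=4$, $n\geq5$ and $a<4$, a result of Ng\^o, which we know through its quotation in \cite{NN}, says that nontrivial solutions exist exactly when $p<\frac{n+2-a}{n-2}$ or $p>\frac{n-a}{n-4}$. For even $\alpha$, it is noted in \cite{NY} that a positive multiple of $|x|^{-\sigma}$ solves \eqref{GPDE} if and only if the product \eqref{poly} below is positive at $\sigma$. We will show that, when this power solution is absent, there is no nontrivial super-solution at all.

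Let $\bar{u}(r)$ be the average of $u$ over the sphere $|x|=r$, and let
\begin{equation*}
\mathcal{S}:=\bigcup_{j=0}^{\infty}(4j+2,4j+4)=(2,4)\cup(6,8)\cup\cdots.
\end{equation*}
For the critical order equation we prove the following theorem.

\begin{thm}\label{Thm0}
Assume $n\geq2$, $a\in\R$ and $1<p<+\infty$, and let $\sigma=\frac{n-a}{p-1}$.

\emph{(i)} Equation \eqref{PDE} has a nontrivial super-solution if and only if
\begin{equation}\label{crit}
\min\Big\{|\sigma|,\,n-\frac{1}{2}\Big\}\in\mathcal{S}.
\end{equation}
If $n$ is even or $|\sigma|<n$, then \eqref{crit} is also necessary and sufficient for the existence of a nontrivial solution.

\emph{(ii)} If $a\leq n$ and $u$ is a super-solution of \eqref{PDE} with $\bar{u}(r)=o(r^{-2})$ as $r\rightarrow0$, then $u\equiv0$.
\end{thm}

\begin{rem}\label{remark0}
Part (ii) contains \cite[Theorem 1.1]{CDQ0} and its improvement for continuous solutions in \cite{NY}. For $n\geq3$ the exponent $2$ is optimal, because a multiple of $|x|^{-\sigma}$ is a solution whenever $2<\sigma<3$. Part (i) identifies the parameters for which some assumption at the origin is needed (compare \cite[Remark 1.2]{CDQ0}). None is needed if $p\geq1+\frac{|n-a|}{2}$. For example, when $a=0$, nontrivial solutions of \eqref{PDE} exist exactly for $p\in(1,3)$ if $n=4$, for $p\in(\frac{5}{2},4)$ if $n=6$, and for $p\in(1,\frac{7}{3})\cup(3,5)$ if $n=8$. For even $n$, a nontrivial solution which is continuous on $\R^{n}$ exists if and only if $a>n$ and \eqref{crit} holds.
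\end{rem}

Part (i) is a special case of a criterion for all orders. Define
\begin{equation}\label{symbol}
\Lambda(z):=2^{\alpha}\,\frac{\Gamma\big(\frac{n-z}{2}\big)\Gamma\big(\frac{\alpha+z}{2}\big)}{\Gamma\big(\frac{z}{2}\big)\Gamma\big(\frac{n-\alpha-z}{2}\big)}.
\end{equation}
This function is holomorphic for $-\alpha<\operatorname{Re}z<n$. If $\alpha=2m$ is an even integer, it is the polynomial
\begin{equation}\label{poly}
\Lambda(z)=\prod_{k=0}^{m-1}(z+2k)(n-2-2k-z).
\end{equation}

\begin{thm}\label{Thm1}
Assume $n\geq2$, $\alpha>0$, $a\in\R$ and $1<p<+\infty$. Then \eqref{GPDE} has a nontrivial super-solution if and only if one of the following holds:
\begin{equation*}
\sigma\in(-\alpha,n)\ \text{ and }\ \Lambda(\sigma)>0,\qquad\text{or}\qquad\sigma\notin(-\alpha,n)\ \text{ and }\ \Big\lceil\frac{\alpha}{2}\Big\rceil\text{ is even}.
\end{equation*}
If $\alpha\in2\mathbb{N}$ or $\sigma\in(-\alpha,n)$, this condition is equivalent to $\Lambda(\sigma)>0$, and when it holds, $\Lambda(\sigma)^{\frac{1}{p-1}}|x|^{-\sigma}$ is a solution.
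\end{thm}

In view of Theorem \ref{Thm0} (ii) and of \cite{CDQ,NY}, one might expect that boundedness near the origin forces $u\equiv0$ whenever $\alpha\geq n$ and $a<\alpha$. This turns out to depend on $\alpha-n$ modulo $4$.

\begin{thm}\label{Thm2}
Assume $\alpha\geq n\geq2$, $a<\alpha$ and $1<p<+\infty$.

\emph{(i)} If $\alpha-n\notin\mathcal{S}$, every super-solution of \eqref{GPDE} which is bounded near the origin vanishes identically.

\emph{(ii)} If $\alpha-n\in\mathcal{S}$, let $d\in(0,2)$ be such that $\alpha-n+d$ is a multiple of $4$. Then \eqref{GPDE} has a nontrivial super-solution which is bounded near the origin if and only if $p>1+\frac{\alpha-a}{d}$.

\emph{(iii)} If $\alpha-n\in\mathcal{S}$, there is $p_{0}=p_{0}(n,\alpha,a)$ such that, for every $p\geq p_{0}$, equation \eqref{GPDE} has a positive, radially decreasing solution $u\in C(\R^{n})\cap C^{\infty}(\Rp)$.
\end{thm}

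\begin{rem}\label{remark1}
For an explicit example, take $n=3$ and $u(x)=720^{\frac{1}{6}}(1+|x|)^{-1}$. The formula $\Delta^{3}u=r^{-1}(ru)^{(6)}$ for radial functions gives $(-\Delta)^{3}u=|x|^{-1}u^{7}$ in $\R^{3}\setminus\{0\}$. Thus the $C^{\alpha-2}$ regularity in the super-critical order theorem of \cite{CDQ} cannot in general be lowered to continuity.
\end{rem}

\begin{rem}\label{remark2}
Our criteria are complete for super-solutions. In two ranges we construct super-solutions but do not decide whether solutions exist. The first is $\alpha\notin2\mathbb{N}$, $\lceil\frac{\alpha}{2}\rceil$ even and $\sigma\notin(-\alpha,n)$ in Theorem \ref{Thm1}. The second is $1+\frac{\alpha-a}{d}<p<p_{0}$ in Theorem \ref{Thm2}.
\end{rem}

The proofs in \cite{CaDQ,CDQ0,CDQ} rest on super poly-harmonic properties. These are false in our setting, since $-\Delta|x|^{-\sigma}<0$ when $\sigma>n-2$ or $\sigma<0$. In Section 2 we pass instead to the Emden-Fowler variable $t=\ln|x|$, in which \eqref{weak} gives a convolution inequality on the line (see \eqref{key}). Its kernel has no fixed sign, but its integral is $\Lambda(\sigma)$, and integration over long intervals detects the sign of this number. The a priori bound needed for this comes from the test function method of \cite{MP}. For even $\alpha$ it is essentially \cite[Lemma 2.2]{NY}, and related estimates for fractional orders appear in \cite{AGHW,Y}. In Section 3 we factor $z/\Lambda(z)$ into Laplace transforms of nonnegative functions and obtain solutions by a fixed point argument. Inverting such a symbol in the Emden-Fowler variable is an idea used for $\alpha<2$ in \cite{ACD}.

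Throughout, $L:=(-\Delta)^{\frac{\alpha}{2}}$. The letters $C$ and $c$ stand for positive constants. They may depend on the fixed parameters and on $u$, and they may change at each occurrence.

\section{Proof of Theorems \ref{Thm0} and \ref{Thm1}}

We prove Theorem \ref{Thm1} first and deduce Theorem \ref{Thm0} at the end of the section. Put
\begin{equation*}
I:=\R\quad\text{if }\alpha\in2\mathbb{N},\qquad I:=(-\alpha,n)\quad\text{if }\alpha\notin2\mathbb{N}.
\end{equation*}

We use one classical fact (see \cite[Chapter II]{GeS}). For $\operatorname{Re}\mu>-n$, the inverse Fourier transform of $|\xi|^{\mu}$ coincides in $\Rp$ with
\begin{equation*}
\kappa(\mu)|x|^{-n-\mu},\qquad\kappa(\mu):=\frac{2^{\mu}\Gamma\big(\frac{n+\mu}{2}\big)}{\pi^{\frac{n}{2}}\Gamma\big(-\frac{\mu}{2}\big)},
\end{equation*}
and it does so in all of $\R^{n}$ if $-n<\operatorname{Re}\mu<0$.

Let $\varphi\in C^{\infty}_{c}(\Rp)$. Then $L\varphi$ is smooth and bounded. If $\alpha\notin2\mathbb{N}$, we have
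\begin{equation}\label{off}
L\varphi(x)=\kappa\int_{\R^{n}}\frac{\varphi(y)}{|x-y|^{n+\alpha}}dy,\qquad x\notin\operatorname{supp}\varphi,
\end{equation}
where $\kappa:=\kappa(\alpha)$ has the sign of $(-1)^{\lceil\alpha/2\rceil}$. Moreover, for every $\alpha>0$,
\begin{equation}\label{power}
\int_{\R^{n}}|x|^{-z}L\varphi\,dx=\Lambda(z)\int_{\R^{n}}|x|^{-z-\alpha}\varphi\,dx,\qquad\operatorname{Re}z\in I.
\end{equation}
Indeed, for $0<\operatorname{Re}z<n$ this follows from the fact above, since $\Lambda(z)=\kappa(z-n+\alpha)/\kappa(z-n)$, and both sides are holomorphic for $\operatorname{Re}z\in I$.

Fix an integer $q\geq\frac{\alpha p}{p-1}$ and an even function $0\leq\zeta\in C^{\infty}_{c}((-2,2))$ which is positive on $[-1,1]$. Normalize it so that $\psi:=\zeta^{q}$ has integral $1$. For $s\in\R$, define $g_{s}\in C(\R)$ by
\begin{equation}\label{gs}
L\big[|x|^{s+\alpha-n}\psi(\ln|x|)\big]=|x|^{s-n}g_{s}(\ln|x|),
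\end{equation}
which is possible because $L$ preserves radial symmetry. Also set
\begin{equation*}
\rho_{s}(t):=\min\big\{e^{(n-s)t},e^{-(\alpha+s)t}\big\}.
\end{equation*}
If $\alpha\in2\mathbb{N}$, then $g_{s}$ is a linear combination of $\psi,\psi',\dots,\psi^{(\alpha)}$, and so
\begin{equation}\label{gloc}
|g_{s}|\leq C\zeta^{q-\alpha}\leq C\psi^{\frac{1}{p}}.
\end{equation}
If $\alpha\notin2\mathbb{N}$, then \eqref{off} gives
\begin{equation}\label{gnon}
|g_{s}|\leq C\rho_{s}\quad\text{on }\R,\qquad\kappa\,g_{s}(t)\geq c\,\rho_{s}(t)\quad\text{for }|t|\geq2.
\end{equation}
In both cases $g_{s}$ decays exponentially at $\pm\infty$ when $s\in I$, and \eqref{power} with $z=s$ yields
\begin{equation}\label{mean}
\int_{\R}g_{s}(t)dt=\Lambda(s),\qquad s\in I.
\end{equation}

Now let $u$ be a super-solution of \eqref{GPDE}, and define
\begin{equation*}
w_{s}(t):=e^{st}\,\bar{u}(e^{t}).
\end{equation*}
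By scaling, \eqref{gs} remains true when $\ln|x|$ is replaced by $\ln|x|-\tau$ on both sides. Take $\varphi=|x|^{s+\alpha-n}\psi(\ln|x|-\tau)$ in \eqref{weak}. Polar coordinates, Jensen's inequality $\overline{u^{p}}\geq\bar{u}^{p}$ and the relation $\alpha-a=(p-1)\sigma$ give
\begin{equation}\label{key}
\int_{\R}e^{(p-1)(\sigma-s)t}w_{s}^{p}(t)\psi(t-\tau)dt\leq\int_{\R}w_{s}(t)g_{s}(t-\tau)dt,\qquad\forall\ s,\tau\in\R.
\end{equation}
If $\alpha\notin2\mathbb{N}$, condition \eqref{tail} becomes
\begin{equation}\label{tail1}
\int_{\R}w_{s}(t)\rho_{s}(t)dt<+\infty.
\end{equation}

\begin{lem}\label{lemma0}(A priori bounds).
Let $u$ be a super-solution of \eqref{GPDE} and let $s\in I$. For $k\in\mathbb{Z}$ put $J_{k}:=\int_{k}^{k+1}w_{s}(t)dt$. Then
\begin{equation*}
\sup_{k\geq0}J_{k}<+\infty\quad\text{if }s\leq\sigma,\qquad\sup_{k\leq0}J_{k}<+\infty\quad\text{if }s\geq\sigma.
\end{equation*}
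\end{lem}
\begin{proof}
Let $Z:=\{k\in\mathbb{Z}:k\geq0\}$ for the first assertion and $Z:=\{k\in\mathbb{Z}:k\leq0\}$ for the second. On the support of $\psi(\cdot-k)$ we have $e^{(p-1)(\sigma-s)t}\geq c$, uniformly for $k\in Z$. By H\"older's inequality and \eqref{key}, the finite numbers $X_{k}:=\int_{\R}w_{s}^{p}(t)\psi(t-k)dt$ therefore satisfy
\begin{equation}\label{2-1}
cJ_{k}^{p}\leq X_{k}\leq C\int_{\R}w_{s}(t)|g_{s}(t-k)|dt,\qquad k\in Z.
\end{equation}
If $\alpha\in2\mathbb{N}$, then \eqref{gloc} and H\"older's inequality give $X_{k}\leq CX_{k}^{1/p}$, and the lemma follows. For $\alpha\notin2\mathbb{N}$ we need two steps.

\textbf{\emph{Step 1.}} We begin with an exponential bound. Write $\rho=\rho_{s}$. Since $s\in I$, the function $\rho$ increases on $(-\infty,0]$, decreases on $[0,+\infty)$ and decays exponentially, and $\rho\leq1$. Being a minimum of exponentials, it also satisfies
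\begin{equation}\label{2-2}
\rho(j)\geq\rho(j-k)\rho(k).
\end{equation}
By \eqref{tail1}, $\sum_{j}\rho(j)J_{j}<+\infty$. Hence \eqref{2-1}, \eqref{gnon} and \eqref{2-2} imply
\begin{equation}\label{2-3}
J_{k}^{p}\leq C\sum_{j\in\mathbb{Z}}\rho(j-k)J_{j}\leq\frac{C}{\rho(k)},\qquad k\in Z.
\end{equation}
If $k\in Z$ and $j\notin Z$, then $\rho(j-k)\leq\rho(j)$ by monotonicity. So the first inequality in \eqref{2-3} also gives a constant $C_{0}$ such that
\begin{equation}\label{2-4}
J_{k}^{p}\leq C_{0}\Big(1+\sum_{j\in Z}\rho(j-k)J_{j}\Big),\qquad k\in Z.
\end{equation}

\textbf{\emph{Step 2.}} We remove the exponential factor by iteration. Let
\begin{equation*}
C_{1}:=C_{0}\Big(1+\sum_{j\in\mathbb{Z}}\rho(j)^{1-\frac{1}{p}}\Big).
\end{equation*}
By \eqref{2-3}, we can fix $M\geq1$ with $M^{p-1}\geq C_{1}$ such that
\begin{equation}\label{2-5}
J_{k}\leq M\rho(k)^{-\theta},\qquad\forall\ k\in Z,
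\end{equation}
holds for $\theta=\frac{1}{p}$. Suppose that \eqref{2-5} holds for some $\theta\in(0,\frac{1}{p}]$. Then \eqref{2-4} and \eqref{2-2} give, for $k\in Z$,
\begin{equation*}
J_{k}^{p}\leq C_{0}\Big(1+M\rho(k)^{-\theta}\sum_{j\in Z}\rho(j-k)^{1-\theta}\Big)\leq C_{1}M\rho(k)^{-\theta}\leq M^{p}\rho(k)^{-\theta}.
\end{equation*}
This is \eqref{2-5} with $\frac{\theta}{p}$ in place of $\theta$ and with the same $M$. Thus \eqref{2-5} holds for $\theta=p^{-i}$ and all $i\geq1$. Letting $i\rightarrow\infty$, we obtain $J_{k}\leq M$ for all $k\in Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
We distinguish three cases.

\emph{Case i)} $\sigma\in I$. If $\Lambda(\sigma)>0$, then $\Lambda(\sigma)^{\frac{1}{p-1}}|x|^{-\sigma}$ is a solution by \eqref{power}. It satisfies \eqref{tail} when $\alpha\notin2\mathbb{N}$, since then $-\alpha<\sigma<n$.

Suppose that $\Lambda(\sigma)\leq0$ and that $u$ is a super-solution. Take $s=\sigma$. By Lemma \ref{lemma0}, the sequence $(J_{k})_{k\in\mathbb{Z}}$ is bounded. Define
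\begin{equation*}
H(t):=\int_{-\infty}^{t}\big(g_{\sigma}(y)-\Lambda(\sigma)\psi(y)\big)dy,\qquad\Psi_{T}(t):=\int_{-T}^{T}\psi(t-\tau)d\tau.
\end{equation*}
The integrand in $H$ decays exponentially, and its integral over $\R$ is zero by \eqref{mean}. Hence $|H(t)|\leq Ce^{-\varepsilon|t|}$ for some $\varepsilon>0$. Integrating \eqref{key} over $\tau\in(-T,T)$, we get
\begin{align}\label{2-6}
\int_{\R}w_{\sigma}^{p}\Psi_{T}\,dt&\leq\Lambda(\sigma)\int_{\R}w_{\sigma}\Psi_{T}\,dt+\int_{\R}w_{\sigma}(t)\big(H(t+T)-H(t-T)\big)dt\\
&\leq C\sum_{k\in\mathbb{Z}}\big(e^{-\varepsilon|k+T|}+e^{-\varepsilon|k-T|}\big)J_{k}.\nonumber
\end{align}
The last sum is bounded in $T$, and $\Psi_{T}$ increases to $1$ as $T\rightarrow+\infty$. Therefore $w_{\sigma}\in L^{p}(\R)$, and so $J_{k}\rightarrow0$ as $|k|\rightarrow\infty$. But then the last sum in \eqref{2-6} tends to $0$ as $T\rightarrow+\infty$. Thus $w_{\sigma}\equiv0$, and $u\equiv0$ because $u\geq0$.

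If $\alpha=2m$ is even, the polynomial \eqref{poly} has even degree and leading coefficient $(-1)^{m}$, and all its zeros lie in $(-\alpha,n)$. For $\sigma\notin(-\alpha,n)$, it follows that $\Lambda(\sigma)>0$ if and only if $m$ is even. So Case i) proves the theorem for all even $\alpha$, and for all $\alpha$ when $\sigma\in(-\alpha,n)$.

\smallskip
\emph{Case ii)} $\alpha\notin2\mathbb{N}$, $\sigma\notin(-\alpha,n)$ and $\lceil\frac{\alpha}{2}\rceil$ is odd. Here $\kappa<0$. Assume for contradiction that $u$ is a nontrivial super-solution. Set
\begin{equation*}
\begin{array}{llll}
w(t):=w_{n}(t),&g(t):=g_{n}(t),&\delta:=(p-1)(\sigma-n)&\text{if }\sigma\geq n,\\[2pt]
w(t):=w_{-\alpha}(-t),&g(t):=g_{-\alpha}(-t),&\delta:=-(p-1)(\sigma+\alpha)&\text{if }\sigma\leq-\alpha.
\end{array}
\end{equation*}
Then $\delta\geq0$. Note that $\rho_{-\alpha}(-t)=\rho_{n}(t)=\min\{1,e^{-(n+\alpha)t}\}$. In both situations \eqref{tail1} reads $\int_{\R}w\rho_{n}<+\infty$. By \eqref{gnon}, we have $g\leq-c$ on $(-\infty,-2]$, $g\leq C$ on $[-2,2]$ and $g\leq0$ on $[2,+\infty)$. Since $\psi$ is even, \eqref{key} implies
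\begin{equation}\label{2-7}
\int_{\R}e^{\delta t}w^{p}(t)\psi(t-\tau)dt+c\int_{-\infty}^{\tau-2}w\,dt\leq C\int_{\tau-2}^{\tau+2}w\,dt,\qquad\forall\ \tau\in\R.
\end{equation}

The function $F(\tau):=\int_{-\infty}^{\tau}w\,dt$ is finite and nondecreasing, and it is positive for large $\tau$. Dropping the first term in \eqref{2-7}, we find $F(\tau+2)\geq(1+\frac{c}{C})F(\tau-2)$. So $F$ grows at least exponentially as $\tau\rightarrow+\infty$.

Next drop the second term in \eqref{2-7}, and write $J_{k}:=\int_{k}^{k+1}w\,dt$. For $k\geq0$ we obtain
\begin{equation*}
J_{k}^{p}\leq C(J_{k-2}+J_{k-1}+J_{k}+J_{k+1}).
\end{equation*}
Also $J_{k}\leq Ce^{(n+\alpha)k}$ for $k\geq0$, because $\int_{\R}w\rho_{n}<+\infty$. Hence $\ell:=\limsup_{k\rightarrow+\infty}\frac{1}{k}\ln(1+J_{k})$ is finite and satisfies $0\leq p\ell\leq\ell$. Thus $\ell=0$, and $F(\tau)=O(e^{\varepsilon\tau})$ as $\tau\rightarrow+\infty$ for every $\varepsilon>0$. This contradicts the exponential growth of $F$.

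\smallskip
\emph{Case iii)} $\alpha\notin2\mathbb{N}$, $\sigma\notin(-\alpha,n)$ and $\lceil\frac{\alpha}{2}\rceil$ is even. Here $\kappa>0$, and we construct a super-solution. Let $h:=g_{n-\alpha}$. By \eqref{gs} and \eqref{gnon},
\begin{equation}\label{2-8}
L\big[\psi(\ln|x|-\tau)\big]=|x|^{-\alpha}h(\ln|x|-\tau),
\end{equation}
and for $|y|\geq2$ the function $h(y)$ is positive and comparable to $\min\{e^{\alpha y},e^{-ny}\}$.

Suppose first that $\sigma\geq n$, and let $s\in I$. Multiply \eqref{2-8} by $e^{-s\tau}$ and integrate over $\tau<0$. This gives
\begin{equation}\label{2-9}
v(x):=|x|^{-s}\int_{\ln|x|}^{+\infty}e^{sy}\psi(y)dy,\qquad Lv(x)=|x|^{-s-\alpha}\int_{\ln|x|}^{+\infty}e^{sy}h(y)dy,
\end{equation}
where the second formula holds when tested against $C^{\infty}_{c}(\Rp)$. Fubini's theorem applies because $v\leq C|x|^{-s}$ satisfies \eqref{tail} and $e^{sy}h(y)$ is integrable. Fix $s<n$ so close to $n$ that
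\begin{equation*}
\int_{2}^{+\infty}e^{sy}h(y)dy\geq1+\int_{-2}^{2}e^{sy}|h(y)|dy.
\end{equation*}
For $|x|\geq e^{2}$ we have $v=0$ and $Lv>0$. For $0<|x|\leq e^{2}$, since $\sigma>s$,
\begin{equation}\label{2-10}
|x|^{-a}v^{p}\leq C|x|^{(p-1)(\sigma-s)}|x|^{-s-\alpha}\leq C|x|^{-s-\alpha}\leq C\,Lv.
\end{equation}
As $p>1$, a small positive multiple of $v$ is a super-solution.

If $\sigma\leq-\alpha$, we integrate over $\tau>0$ instead. Then \eqref{2-9} holds with both integrals taken over $(-\infty,\ln|x|)$. Fix $s>-\alpha$ so close to $-\alpha$ that $\int_{-\infty}^{-2}e^{sy}h\,dy\geq1+\int_{-2}^{2}e^{sy}|h|\,dy$. Now $v=0$ and $Lv>0$ for $0<|x|\leq e^{-2}$, while \eqref{2-10} holds for $|x|\geq e^{-2}$ because $\sigma<s$. Again a small positive multiple of $v$ is a super-solution. Theorem \ref{Thm1} is proved.
\end{proof}

The next lemma takes into account information on $u$ at the origin.

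\begin{lem}\label{lemma1}
Let $u$ be a nontrivial super-solution of \eqref{GPDE}. Suppose that $\beta\in I$, $\beta<\sigma$ and
\begin{equation*}
A:=\limsup_{r\rightarrow0}r^{\beta}\bar{u}(r)<+\infty.
\end{equation*}
Then $\Lambda>0$ on $(\beta,\sigma]\cap I$. If moreover $\Lambda(\beta)=0$, then $A>0$ and $\Lambda'(\beta)>0$.
\end{lem}
\begin{proof}
Let $s\in(\beta,\sigma)\cap I$. Lemma \ref{lemma0}, applied with an exponent in $(s,\sigma)\cap I$, shows that $w_{s}$ is integrable near $+\infty$. Given $\varepsilon>0$, there is $t_{0}<0$, independent of $s$, such that $w_{s}(t)\leq(A+\varepsilon)e^{(s-\beta)t}$ for $t\leq t_{0}$. Hence
\begin{equation}\label{2-11}
\int_{\R}w_{s}\,dt\leq\frac{A+\varepsilon}{s-\beta}+\int_{t_{0}}^{+\infty}w_{s}\,dt<+\infty.
\end{equation}
We may therefore integrate \eqref{key} over all $\tau\in\R$. By \eqref{mean},
\begin{equation}\label{2-12}
0<\int_{\R}e^{(s+\alpha-a)t}\,\bar{u}^{p}(e^{t})dt\leq\Lambda(s)\int_{\R}w_{s}\,dt.
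\end{equation}
So $\Lambda(s)>0$. If $\sigma\in I$, then also $\Lambda(\sigma)>0$, by Theorem \ref{Thm1}.

Assume now that $\Lambda(\beta)=0$, and let $s$ decrease to $\beta$. The last integral in \eqref{2-11} stays bounded. So \eqref{2-11}, \eqref{2-12} and Fatou's lemma give
\begin{equation*}
0<\int_{\R}e^{(\beta+\alpha-a)t}\,\bar{u}^{p}(e^{t})dt\leq(A+\varepsilon)\Lambda'(\beta).
\end{equation*}
Letting $\varepsilon\rightarrow0$, we conclude that $A\Lambda'(\beta)>0$. Since $A\geq0$, both factors are positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm0}]
For $\alpha=n$, the reflection formula for the Gamma function turns \eqref{symbol} into
\begin{equation}\label{2-13}
\Lambda(s)=-\frac{2^{n-1}}{\pi}\,\Gamma\Big(\frac{n-s}{2}\Big)\Gamma\Big(\frac{n+s}{2}\Big)\,s\sin\frac{\pi s}{2},\qquad|s|<n.
\end{equation}
Thus, for $|s|<n$, we have $\Lambda(s)>0$ if and only if $|s|\in\mathcal{S}$. The interval $(n-1,n)$ lies in $\mathcal{S}$ if $\lceil\frac{n}{2}\rceil$ is even, and it is disjoint from $\mathcal{S}$ otherwise. So the condition in Theorem \ref{Thm1} is equivalent to \eqref{crit}, and (i) follows.

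For (ii), suppose that $u$ is nontrivial. Since $\sigma\geq0$, part (i) forces $\sigma>2$ and $n\geq3$. Then $2\in I$, and $\Lambda(2)=0$ by \eqref{2-13}. Lemma \ref{lemma1} with $\beta=2$ gives $\limsup_{r\rightarrow0}r^{2}\bar{u}(r)>0$, contrary to the hypothesis. Theorem \ref{Thm0} is proved.
\end{proof}

\section{Proof of Theorem \ref{Thm2}}

Throughout this section $\alpha\geq n\geq2$ and $b:=\alpha-a>0$, so that $\sigma=\frac{b}{p-1}>0$.

We start with the non-existence statements. Let $u$ be a nontrivial super-solution which is bounded near the origin. From \eqref{symbol},
\begin{equation*}
\Lambda(0)=0,\qquad\Lambda'(0)=\frac{2^{\alpha-1}\Gamma\big(\frac{n}{2}\big)\Gamma\big(\frac{\alpha}{2}\big)}{\Gamma\big(-\frac{\alpha-n}{2}\big)}.
\end{equation*}
Lemma \ref{lemma1} with $\beta=0$ gives $\Lambda'(0)>0$. For $y\geq0$, the number $1/\Gamma(-\frac{y}{2})$ is positive exactly when $y\in\mathcal{S}$. Hence $\alpha-n\in\mathcal{S}$, which proves (i). Furthermore, $d\in I$ and $\Lambda(d)=0$, because $\frac{n-\alpha-d}{2}$ is a negative integer. Since $\Lambda>0$ on $(0,\sigma]\cap I$, we must have $\sigma<d$, that is, $p>1+\frac{\alpha-a}{d}$. This is the necessity in (ii).

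From now on we assume $\alpha-n\in\mathcal{S}$ and write $\alpha-n+d=2N$, where $N\geq2$ is an even integer. We use the notation $\widehat{f}(z):=\int_{\R}e^{zt}f(t)dt$. The existence statements depend on the following lemma.

\begin{lem}\label{lemma2}
There is a function $K\geq0$ on $\R$, positive on $(0,+\infty)$ and depending only on $n$ and $\alpha$, with the following properties.

\emph{(a)} $\widehat{K}(s)<+\infty$ for $d-2<s<d$.

\emph{(b)} Let $0<\sigma<d$, and let $f\in C(\R)$ satisfy $0\leq f(t)\leq C\min\{e^{bt},e^{-\sigma t}\}$. Put $U(t):=\int_{t}^{+\infty}(K*f)(y)dy$. Then $U(t)\leq C\min\{1,e^{-\sigma t}\}$, and
\begin{equation}\label{3-1}
\int_{\R^{n}}U(\ln|x|)L\varphi\,dx=\int_{\R^{n}}|x|^{-\alpha}f(\ln|x|)\varphi\,dx,\qquad\forall\ \varphi\in C^{\infty}_{c}(\Rp).
\end{equation}
\end{lem}
\begin{proof}
We have $\frac{n-\alpha-z}{2}=\frac{d-z}{2}-N$. Using $\Gamma(x+1)=x\Gamma(x)$ and the fact that $N$ is even, we find
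\begin{equation}\label{3-2}
\frac{z}{\Lambda(z)}=2^{1+N-\alpha}\cdot\frac{\Gamma\big(1+\frac{z}{2}\big)}{\Gamma\big(\frac{\alpha+z}{2}\big)}\cdot\frac{\Gamma\big(\frac{d-z}{2}\big)}{\Gamma\big(\frac{n-z}{2}\big)}\cdot\prod_{i=1}^{N}\frac{1}{z+2i-d}.
\end{equation}
Euler's Beta integral can be written as
\begin{equation*}
\frac{\Gamma(x)}{\Gamma(x+y)}=\frac{2}{\Gamma(y)}\int_{0}^{+\infty}e^{-2xt}(1-e^{-2t})^{y-1}dt,\qquad\operatorname{Re}x>0,\ y>0.
\end{equation*}
We apply it with $y=\frac{\alpha}{2}-1>0$ and with $y=\frac{n-d}{2}>0$. For $d-2<\operatorname{Re}z<d$, the nonconstant factors in \eqref{3-2} are then, up to positive constants, the absolutely convergent transforms of
\begin{equation*}
e^{2t}(1-e^{2t})^{\frac{\alpha}{2}-2}\mathbf{1}_{\{t<0\}},\qquad e^{-dt}(1-e^{-2t})^{\frac{n-d}{2}-1}\mathbf{1}_{\{t>0\}},\qquad e^{(2i-d)t}\mathbf{1}_{\{t<0\}},
\end{equation*}
where $i=1,\dots,N$. Let $K$ be the positive multiple of the convolution of these $N+2$ functions for which
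\begin{equation}\label{3-3}
\Lambda(z)\widehat{K}(z)=z,\qquad d-2<\operatorname{Re}z<d.
\end{equation}
Then $K\geq0$ and (a) holds. The second function is positive on $(0,+\infty)$ and the others are supported in $(-\infty,0]$, so $K>0$ on $(0,+\infty)$.

We turn to (b). Since $K*f\in L^{1}(\R)$ and $(K*f)(t)\leq C\widehat{K}(\sigma)e^{-\sigma t}$, the bound on $U$ follows. Fix $s\in(0,\sigma)$. On the line $\operatorname{Re}z=s$, Fubini's theorem gives $z\widehat{U}(z)=\widehat{K}(z)\widehat{f}(z)$. By \eqref{3-3}, this means $\Lambda(z)\widehat{U}(z)=\widehat{f}(z)$. Define
\begin{equation*}
D(\tau):=\int_{\R^{n}}U(\ln|x|+\tau)L\varphi\,dx-\int_{\R^{n}}|x|^{-\alpha}f(\ln|x|+\tau)\varphi\,dx.
\end{equation*}
The function $D$ is continuous, and $e^{s\tau}D(\tau)$ is integrable because $|x|^{-s}L\varphi\in L^{1}(\R^{n})$. For $\operatorname{Re}z=s$, formula \eqref{power} gives
\begin{equation*}
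\widehat{D}(z)=\widehat{U}(z)\int_{\R^{n}}|x|^{-z}L\varphi\,dx-\widehat{f}(z)\int_{\R^{n}}|x|^{-z-\alpha}\varphi\,dx=0.
\end{equation*}
By the uniqueness theorem for the Fourier transform, $D\equiv0$. The identity $D(0)=0$ is \eqref{3-1}.
\end{proof}

To finish (ii), let $\sigma<d$ and apply Lemma \ref{lemma2} to $f(t)=\min\{e^{bt},e^{-\sigma t}\}$. Then $U$ is positive and bounded. Since $b-p\sigma=-\sigma$, we have $e^{bt}U^{p}(t)\leq Cf(t)$. By \eqref{3-1}, a small positive multiple of $U(\ln|x|)$ is a bounded super-solution of \eqref{GPDE}.

\smallskip
It remains to prove (iii). We will solve
\begin{equation}\label{3-4}
-U'=K*\big(e^{bt}U^{p}\big)\quad\text{on }\R,\qquad U(-\infty)=1,\qquad U(+\infty)=0,
\end{equation}
in the form $U=e^{-V}$. Put $\theta:=\frac{d}{2}$, $\nu:=\min\{b,1-\frac{d}{2}\}$ and
\begin{equation*}
c_{0}:=\int_{0}^{+\infty}K(y)e^{-by}dy,\qquad B:=\int_{\R}K(y)\max\{e^{-\nu y},e^{\theta y}\}dy.
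\end{equation*}
These numbers do not depend on $p$, and $0<c_{0}\leq B<+\infty$ by Lemma \ref{lemma2}. We choose $p_{0}$ so that $p\geq p_{0}$ is equivalent to
\begin{equation}\label{3-5}
\sigma=\frac{b}{p-1}\leq c_{0}\min\Big\{1,\frac{\theta}{B}\Big\},
\end{equation}
and we assume $p\geq p_{0}$. In particular $\sigma\leq\theta<d$. The argument has three steps.

\textbf{\emph{Step 1.}} We solve a truncated problem. The function
\begin{equation*}
V_{0}(t):=\frac{1}{p-1}\ln\Big(1+\frac{c_{0}}{\sigma}e^{bt}\Big)
\end{equation*}
satisfies $V_{0}(-\infty)=0$ and $V_{0}'=c_{0}e^{bt-(p-1)V_{0}}$. By \eqref{3-5} and $0<\nu\leq b$, every function $V\geq V_{0}$ satisfies
\begin{equation}\label{3-6}
e^{bt-(p-1)V(t)}\leq\min\Big\{\frac{\sigma}{c_{0}},e^{bt}\Big\}\leq\min\Big\{\frac{\theta}{B},e^{\nu t}\Big\}.
\end{equation}
Let $\mathcal{C}$ be the set of nondecreasing functions $V$ on $\R$ which have Lipschitz constant at most $\theta$ and satisfy
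\begin{equation*}
V_{0}(t)\leq V(t)\leq\frac{B}{\nu}e^{\nu t},\qquad\forall\ t\in\R.
\end{equation*}
From \eqref{3-6} and $c_{0}\leq B$ we get $0<V_{0}'\leq\min\{\theta,Be^{\nu t}\}$, so $V_{0}\in\mathcal{C}$. The set $\mathcal{C}$ is convex. By the Arzel\`a-Ascoli theorem, it is compact for locally uniform convergence.

For $V\in\mathcal{C}$, define the continuous function
\begin{align*}
h_{V}(t)&:=e^{V(t)}\int_{\R}K(y)e^{b(t-y)-pV(t-y)}dy\\
&\phantom{:}=\int_{\R}K(y)\,e^{b(t-y)-(p-1)V(t-y)}\,e^{V(t)-V(t-y)}dy.
\end{align*}
Since $e^{V(t)-V(t-y)}\leq\max\{1,e^{\theta y}\}$, estimate \eqref{3-6} gives
\begin{equation}\label{3-7}
0<h_{V}(t)\leq\min\{\theta,Be^{\nu t}\}.
\end{equation}
Set $W_{V}(t):=\int_{-\infty}^{t}h_{V}(y)dy$ and $\mathcal{T}V:=\max\{W_{V},V_{0}\}$. By \eqref{3-7}, $\mathcal{T}$ maps $\mathcal{C}$ into itself. If $V_{i}\rightarrow V$ in $\mathcal{C}$, the bounds just used and dominated convergence give $h_{V_{i}}\rightarrow h_{V}$ and $W_{V_{i}}\rightarrow W_{V}$ pointwise. The latter convergence is locally uniform because of the common Lipschitz bound. So $\mathcal{T}$ is continuous, and the Schauder-Tychonoff theorem provides $V\in\mathcal{C}$ with
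\begin{equation*}
V=\max\{W_{V},V_{0}\}.
\end{equation*}

\textbf{\emph{Step 2.}} We show that $V=W_{V}$. Keep only $y>0$ in the definition of $h_{V}$, and use $V(t-y)\leq V(t)$. This gives
\begin{equation*}
W_{V}'(t)=h_{V}(t)\geq c_{0}e^{bt-(p-1)V(t)}.
\end{equation*}
On the open set $\{W_{V}<V_{0}\}$ we have $V=V_{0}$, and hence $W_{V}'\geq V_{0}'$. Consequently $\max\{V_{0}-W_{V},0\}$ is nonincreasing on $\R$. It is nonnegative and tends to $0$ at $-\infty$, so it vanishes identically. Thus $V=W_{V}$, and $V\in C^{1}(\R)$ satisfies $V'=h_{V}$.

\textbf{\emph{Step 3.}} We return to \eqref{GPDE}. Let $U:=e^{-V}$ and $f(t):=e^{bt}U^{p}(t)$. The equation $V'=h_{V}$ says that $-U'=K*f$. Moreover $U(-\infty)=1$ and
\begin{equation*}
0<U(t)\leq e^{-V_{0}(t)}\leq C\min\{1,e^{-\sigma t}\}.
\end{equation*}
So \eqref{3-4} holds, $U(t)=\int_{t}^{+\infty}(K*f)(y)dy$, and $f(t)\leq C\min\{e^{bt},e^{-\sigma t}\}$. Define $u(x):=U(\ln|x|)$ for $x\neq0$ and $u(0):=1$. This function is positive, radially decreasing and continuous on $\R^{n}$. Since $|x|^{-\alpha}f(\ln|x|)=|x|^{-a}u^{p}(x)$, identity \eqref{3-1} shows that $u$ is a solution of \eqref{GPDE}.

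Finally we check smoothness. By \eqref{3-7}, $|U'|\leq\theta U$. Suppose that $U\in C^{k}(\R)$ and $|U^{(i)}|\leq CU$ for $i\leq k$. Then $|f^{(i)}|\leq Cf$ for $i\leq k$. As $f$ is bounded and $K\in L^{1}(\R)$, we get $K*f\in C^{k}(\R)$ and
\begin{equation*}
|U^{(k+1)}|=|K*f^{(k)}|\leq C\,K*f=C|U'|\leq CU.
\end{equation*}
By induction $U\in C^{\infty}(\R)$, and hence $u\in C^{\infty}(\Rp)$. Theorem \ref{Thm2} is proved. \qed

\end{document}
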